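\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\underln}[1]{\underline{\smash{#1}}}

\newtheorem{thm}{Theorem}
\newtheorem*{thmzero}{Theorem 0}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Dehn Lemma for 2-Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An \emph{$\ep$-map} is a continuous map whose point inverses have diameter less than $\ep$. A compact polyhedron \emph{quasi-embeds} in $\R^m$ if it has an $\ep$-map to $\R^m$ for every $\ep>0$. Must an $n$-dimensional polyhedron that quasi-embeds also embed? The known answers are as follows. (1) Yes in the plane, and no for $m=n\geq4$ (Marde\v{s}i\'c and Segal \cite{MS66,MS67}, 1966--67). (2) Yes for $2m\geq 3n+3$ (Weber \cite{We}, 1967). (3) No for all other pairs with $m\geq4$ and $n\le m$ (Segal, Skopenkov and Spie\.z \cite{SS,SSS}, 1992--98). This leaves $m=3$, with $n=2$ or $3$. The deleted product criterion behind (2) fails there \cite{GS}. The positive results nearest to this case concern $\ep$-maps between manifolds of equal dimension \cite{Fe,Ja}.

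Dimension three is also where Dehn's Lemma \cite{Pa} replaces a singular disk by an embedded one. Freedman and Scharlemann \cite{FS} considered disks whose singularities reach the boundary curve. We consider many disks joined along a graph, with singularities allowed everywhere provided that they identify only nearby points. We show that the answer for $m=3$ is yes for all locally 3-connected complexes. We do not settle the question for arbitrary polyhedra; see the closing Note.

A \emph{2-complex} $K$ will be finite and connected, with polygonal faces attached along closed edge paths. The \emph{sheets} at an edge are the sides of faces glued to it. The \emph{link} $L_v$ of a vertex $v$ is the graph with a vertex for each edge end at $v$ and an edge for each corner at $v$. Following \cite{Ca}, call $K$ \emph{locally 3-connected} if every link is a simple 3-connected graph, so in particular has at least four vertices. Examples are the special polyhedra, whose links are complete graphs on four vertices, and presentation complexes with simple 3-connected Whitehead graph. We give $K$ the path metric in which an $n$-sided face consists of $n$ unit equilateral triangles arranged around a center.

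\begin{thm}
There is an absolute constant $\ep>0$ with the following property. If a locally 3-connected 2-complex has an $\ep$-map to $\R^3$, then it has a PL embedding in $\R^3$.
\end{thm}

We do not assume that $K$ lies in any 3-manifold, and there is no hypothesis on $\pi_1K$. Recall that a map of a simplicial complex is an \emph{almost embedding} if disjoint simplices have disjoint images. Here are two consequences.

\begin{enumerate}
\item There is an absolute constant $j$ such that the following are equivalent, for a finite connected simplicial complex $X$ of dimension at most 3 with locally 3-connected 2-skeleton: $X$ embeds in $\R^3$; $X$ quasi-embeds in $\R^3$; the $j$th barycentric subdivision of $X$ almost embeds in $\R^3$.
\vspace{0.5em}
\item It is NP-hard to decide whether a simplicial 2-complex almost embeds in $\R^3$. (Skopenkov and Tancer \cite{ST} proved this for $\R^4$, and in certain higher dimensions.)
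\end{enumerate}

\underln{Concerning 1}: Each condition clearly implies the next. For a suitable absolute $j$, an almost embedding $f$ of the subdivision restricts to an $\ep$-map of the 2-skeleton $K$. So $K$ embeds in $S^3$, and the proof of Theorem 1 embeds it together with the thickening $N$ of Theorem 0 below. Let $\Delta$ be a tetrahedron of $X$. The vertices not in $\Delta$ are mapped off $f(\Delta)$, so the image of an edge path between two of them meets $f(\pa\Delta)$ evenly. By Theorem 0(a) these vertices all lie on one side of the embedded sphere $\pa\Delta$. The open ball on the other side misses $K$, and we map $\Delta$ onto its closure. This embeds $X$ in $S^3$. The image is not all of $S^3$: by the Borsuk--Ulam theorem, no triangulation of $S^3$ almost embeds in $\R^3$.

\underln{Concerning 2}: It is NP-hard to decide whether a triangulated compact orientable 3-manifold $Y$ with boundary embeds in $S^3$ \cite{dM}. We may treat each component separately. Let $K$ be the 2-skeleton of the barycentric subdivision of a simplicial triangulation of $Y$. Each link is the graph of a triangulated sphere, or of a triangulated disk in which no interior edge joins two boundary vertices. Hence it is 3-connected. By Whitney's theorem its embedding in $S^2$ is unique up to reflection. Every edge of $K$ has at least three sheets, so in a PL embedding of $K$ in $S^3$ the choices of reflection at adjacent vertices determine each other. A regular neighborhood of the image is therefore $Y$ with some balls removed, and Alexander's theorem lets us put the balls back. So $Y$ embeds if and only if $K$ PL embeds, and by Theorem 1 this happens if and only if the $j$th subdivision of $K$ almost embeds.

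\medskip
We deduce Theorem 1 from a statement about maps to any orientable 3-manifold. A compact orientable 3-manifold $N$ can be cut along disjoint spheres and proper disks so that, once the copies of the spheres are capped with balls, every component is irreducible and $\pa$-irreducible. Call these components the \emph{pieces} of $N$. Their fundamental groups are free factors of $\pi_1N$.

\begin{thmzero}
There is an absolute constant $\ep>0$ with the following property. Let $f$ be an $\ep$-map from a locally 3-connected 2-complex $K$ to an orientable 3-manifold $M$ without boundary. Then $K$ is a spine of a compact orientable 3-manifold $N$ such that:
\begin{enumerate}
\item[(a)] If $z$ is a mod 2 cellular 2-cycle of $K$, and $y$ is an edge path that is closed or has its ends off $z$, then $z\cdot y$ in $N$ equals $f(z)\cdot f(y)$ in $M$, mod 2.
\item[(b)] $\pi_1N$ is a retract of $\pi_1W$ for a compact 3-manifold $W\subset M$.
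\item[(c)] Every piece $N_1$ of $N$ with nonempty boundary has an embedding in $M$ that induces $f_*|\pi_1N_1$, up to conjugacy.
\end{enumerate}
\end{thmzero}

One may take for $M$ any open neighborhood of $f(K)$. If $K$ is aspherical and $\pi_1K$ is one-ended, then $N$ is itself a piece. If also $\pi_2M=0$, part (c) then says that $f$ is \emph{homotopic} to an embedding.

\begin{proof}[Proof of Theorem 1]
Take $M=\R^3$. By (a), every closed connected surface in $N$ separates. By (c), every piece with boundary embeds in $S^3$. Since $W\subset\R^3$, the group $\pi_1W$ is a free product of groups of aspherical 3-manifolds with boundary, and so has cohomological dimension at most 2. By (b), a closed piece must then be simply connected, so it is $S^3$ by the Poincar\'e conjecture \cite{MT}.

Now reassemble $N$, one sphere or disk at a time. Connected sums and boundary connected sums of submanifolds of $S^3$ embed in $S^3$. The remaining operation attaches an orientable 1-handle to a connected manifold $N'\subset S^3$. Both feet lie on the same component of $\pa N'$, since otherwise a parallel copy of one of the two components would be nonseparating in $N$. So the handle can be attached in $S^3$. Thus $N$ embeds in $S^3$, and $K$ embeds in $\R^3$.
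\end{proof}

\begin{proof}[Proof of Theorem 0]
There are three steps. We build $N$ by counting crossings mod 2. We then show that, in the universal cover of a neighborhood of $f(K)$, no boundary surface of $N$ separates distant points of any lift of $K$. Finally we pass to least area surfaces.

Subdivide the equilateral triangles of $K$ barycentrically a fixed number of times, to get a triangulation of mesh less than $1/200$. Its barycentric coordinates are Lipschitz with an absolute constant, and at each point one of them is at least $1/3$. So there is an absolute $\ep<1/100$ such that every set of diameter less than $\ep$ lies in an open vertex star of this triangulation. Being an $\ep$-map is an open condition. We may therefore assume that $f$ is PL and in general position, and we may change it further by sufficiently small homotopies.

\medskip
\textit{Drawing the links.} Let $\Gamma$ be the union of the original edges of $K$. Then $f$ embeds $\Gamma$, and the open faces pierce $f(\Gamma)$ in finitely many points. Let $Q$ be a thin regular neighborhood of $f(\Gamma)$. For each edge $e$, take a meridian disk $\Delta_e$ of $Q$ at the image of a generic point near the middle of $e$. It meets $f(K)$ in radii, one for each sheet at $e$. The disks $\Delta_e$ cut $Q$ into balls $B_v$.

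On the sphere $\pa B_v$ we see an immersed copy of $L_v$, with its vertices at the centers of the disks $\Delta_e$. We also see a small circle for each piercing point. The point of $K-\Gamma$ responsible for such a circle is within $1/100$ of the point of $\Gamma$ that it hits, so it lies in a definite corner at $v$. Count the circle as part of the corresponding edge of $L_v$. If we join the circle to that edge by a thin band, no crossing number changes mod 2, and we obtain an ordinary drawing of $L_v$ on $\pa B_v$.

\medskip
\underln{Observation}: \textit{Two edges of $L_v$ with no common vertex cross an even number of times. If $i,j$ are two sheets at $e$, then the corresponding edges have the same crossing parity $c_{ij}$ in the drawings at the two ends of $e$.}

\medskip
To see this, call a pair of points of $K-\Gamma$ at distance less than $1/100$ \emph{split} if no path of length less than $1/100$ joins them in $K-\Gamma$. Such a pair lies close to $\Gamma$, and has a \emph{type}. Either it lies in two corners at a vertex that are nonadjacent in the link, or it lies in two different sheets at an edge. The type is unambiguous because links are simple. Being split, and the type of a split pair, are constant along each double curve of $f$ outside $Q$. A double curve ends only on $\pa Q$ or at a branch point, and the pairs near a branch point are not split. So for each type the number of double points on $\pa Q$ is even. This is the Observation.

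\medskip
\textit{Making all crossings even.} By a small homotopy near $\Delta_e$ we can turn the radius of a sheet $i$ past that of its neighbor $j$. This adds one crossing of $i$ with $j$ on each side of $\Delta_e$. So it changes $c_{ij}$ and no other parity. We use these moves to make all the $c_{ij}$ vanish. (The idea of correcting a drawing of a 3-connected graph by moves near its vertices is taken from work on the Hanani--Tutte theorem; see \cite{FK}.)

Let $u\in L_v$ be an end of $e$. The Hanani--Tutte theorem \cite{Tu70} says that a graph is planar if it has a drawing in which nonadjacent edges cross evenly. So $L_v$ is planar. Number the sheets $1,\dots,r$ in the cyclic order in which they occur at $u$ in a planar embedding, and use the moves to put the radii of $\Delta_e$ in this order. Since $L_v-u$ is 2-connected, it contains a cycle passing through the neighbors of $u$ in the same order. Thus there are cycles $Z_i$ through the edges $i$ and $i+1$ (indices mod $r$) such that $Z_i\cap Z_j=\{u\}$ whenever $\{i,i+1\}$ and $\{j,j+1\}$ are disjoint. In the drawing these two closed curves touch at $u$ without crossing, and they lie on a sphere. Hence
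\begin{equation}\label{four}
c_{ij}+c_{i,j+1}+c_{i+1,j}+c_{i+1,j+1}=0 .
\end{equation}

Interchanging every pair of radii once reverses their order and changes every $c_{ij}$. Carrying radius $i$ once around $\Delta_e$ changes $c_{ij}$ for every $j\ne i$. Both operations preserve (\ref{four}). By the first we can arrange that $c_{12}+c_{13}+c_{23}=0$. The second does not affect this sum, and with it we arrange that $c_{1j}=0$ for all $j$. Then $c_{23}=0$ as well.

Suppose that $i<r$ and that $c_{ij}=0$ for all $j$. By (\ref{four}), $c_{i+1,j}$ takes the same value for all $j\neq i,i+1$. This value is $c_{23}=0$ if $i=1$, and it is $c_{i+1,1}=0$ otherwise. By induction all the $c_{ij}$ vanish. After we have treated each edge $e$ in this way, any two distinct edges of any link cross evenly.

\medskip
\textit{The thickening, and part (a).} If any two edges in a drawing on the sphere cross evenly, then the graph has an embedding with the same cyclic order at every vertex \cite{CN,PSS}. Embed each $L_v$ in this way in the boundary of an oriented ball, and cone it to the center. The cyclic orders at the two ends of $e$ are both read from $\Delta_e$. So the balls glue together, matching sheets, to form an orientable handlebody that contains a neighborhood of $\Gamma$ in $K$. The faces meet its boundary in disjoint simple closed curves. Attach 2-handles along these curves. The result is $N$, and $K$ is a spine of it.

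For (a), choose a point $q_e\in\pa\Delta_e$ between two radii, for each $e$. Homotope $f(y)$ in $Q$ so that, when $y$ passes through $v$ from $e$ to $e'$, it runs on $\pa B_v$ from $q_e$ to $q_{e'}$. (If $y$ has ends, the balls containing them miss $f(z)$.) On $\pa B_v$ the cycle $z$ appears as a mod 2 cycle of the drawing. Since $L_v$ is connected, we may choose the route to follow an edge path of $L_v$, keeping to the left of each edge and turning around the vertices. While following an edge, the route crosses $f(z)$ an even number of times. The crossings made during the turns are determined by the cyclic orders. The same count applies in $N$, which proves (a).

\medskip
\textit{The retraction, and part (b).} We use Eilenberg's argument \cite{Ei}. For each vertex $w$ of the fine triangulation, let $O_w$ be the set of points of $f(K)$ whose preimage lies in the open star of $w$. These sets form an open cover of $f(K)$. A subordinate partition of unity defines a map $p:f(K)\to K$ such that $pf(x)$ lies in the smallest simplex containing $x$. Extend $p$ over a regular neighborhood $W$ of $f(K)$. Then $pf$ is homotopic to the identity, which proves (b).

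Put $G=\pi_1W$ and identify $H=\pi_1K$ with its image in $G$. Each $g\in G$ can be written as $g=kh$, with $k\in\ker p_*$ and $h\in H$. Lift $f$ and $p$ to the universal covers so that $\tilde p\tilde f$ moves each point within its simplex. For $k\in\ker p_*$ we have $\tilde p k=\tilde p$. Therefore, for $x,y\in\wt K$,
\begin{equation}\label{close}
k\tilde f(x)=\tilde f(y)\quad\Longrightarrow\quad d(x,y)<1/100 .
\end{equation}
Extend $f$ over $N$ by composing with the collapse $N\to K$, and give $\wt N$ and $\wt W$ lifted path metrics. Applying $\tilde p$ again shows that a bound on $d(k\tilde f(x),\tilde f(y))$ gives a bound on $d(x,y)$, independent of $k$ and of $x,y\in\wt N$. In particular $\tilde f$ is proper.

Since $\wt W$ is simply connected, a locally finite mod 2 cycle of dimension 2 in $\wt W$ has well-defined sides. Two points off the cycle are \emph{on the same side} if a path between them meets it evenly.

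\medskip
\textit{Sides of a boundary surface.} Here we use 3-connectivity for the second time.

\begin{lem}\label{side}
There is an $R_0$ such that, for every component $S$ of $\pa\wt N$ and every $k\in\ker p_*$, all points of $k\tilde f(\wt K)$ at distance more than $R_0$ from $\tilde f(S)$ are on the same side of $\tilde f(S)$.
\end{lem}

\begin{proof}
The collapse can be chosen so that it restricts to a cellular immersion $\pi:S\to\wt K$. Near a vertex of $S$, its image is the cone on a cycle $\phi$ that bounds a face of the embedded link $L_v$. Near an edge of $S$, its image consists of two consecutive sheets.

Let $E\supset S$ be the abstract neighborhood obtained by gluing together the open $1/10$-neighborhoods of these local images. Then $E$ deformation retracts to $S$, and $\pi$ extends to a local homeomorphism $\pi:E\to\wt K$. Along each edge of $S$, the space $E$ has a fin for each of the other sheets, and there is at least one fin. Near a vertex of $S$, the set $E-S$ is the punctured cone on $L_v-\phi$. This is connected, because the face boundaries of a 3-connected plane graph are induced and nonseparating \cite{Tu63}. It follows that $E-S$ is connected, and that every edge loop of $S$ can be pushed into $E-S$ along fins. So $H_1(E,E-S)=0$. If $E_0$ is the complement in $E$ of the closed $1/50$-neighborhood of $S$, we likewise have $H_1(E,E_0)=0$.

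Let $f'$ be a small generic perturbation of $k\tilde f$. By (\ref{close}), if $f'(x)=\tilde f(s)$ with $s\in S$, then $x$ is within $1/100$ of $\pi(s)$, so $x$ has a preferred lift to $E$ near $s$. For a generic path $\gamma$ in $E$, let $c(\gamma)$ be the number mod 2 of pairs $(s,t)$ such that $f'\pi\gamma(t)=\tilde f(s)$ and $\gamma(t)$ is the preferred lift near $s$.

Suppose that $\gamma$ bounds a tiny disk. Then $c(\gamma)$ is the intersection number of $f'\pi\gamma$ with the image of a patch of $S$, and by (\ref{close}) the boundary of that patch is mapped off the image of the disk. So $c(\gamma)=0$. Thus $c$ is a cocycle, and it vanishes on $E_0$. Since $H_1(E,E_0)=0$, it is the coboundary of the function $b$ defined by
\[
b(x)=c(\gamma_x),\qquad \gamma_x \text{ any path in $E$ from $x$ to } E_0 .
\]
The paths $\gamma_x$ can be chosen of uniformly bounded length. So there is an $R_0$ such that $b(x)=0$ whenever $k\tilde f\pi(x)$ is more than $R_0$ from $\tilde f(S)$.

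Now let $y$ be a path in $\wt K$ whose ends are mapped by $k\tilde f$ to points more than $R_0$ from $\tilde f(S)$. The intersections of $f'(y)$ with $\tilde f(S)$ are counted by the sum of $c$ over the maximal lifts to $E$ of subpaths of $y$. At each of its ends, such a lift either runs into $E_0$ or lies over an end of $y$. In both cases $b$ vanishes there. So the sum is zero.
\end{proof}

\medskip
\textit{Passing to a piece.} Let $N_1$ be a piece with nonempty boundary. For a ball there is nothing to prove. Otherwise $H_1=\pi_1N_1$ is one-ended, and each component of $\pa N_1$ is a $\pi_1$-injective orientable surface of positive genus. Remove the capping balls from $N_1$, and let $A\subset\wt N$ be the lift of the remainder that is preserved by $H_1$. Then $A$ is one-ended, and $H_1$ acts on it cocompactly. The preimage under $g\tilde f$ of a ball has diameter bounded in terms of the radius. Consequently:

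\begin{itemize}
\item[($*$)] For every $r$ there is an $R$ such that, for all $g\in G$ and $w\in\wt W$, any two points of $g\tilde f(A)$ at distance more than $R$ from $w$ are joined by a path in $g\tilde f(A)$ that misses the $r$-ball about $w$.
\end{itemize}

\begin{lem}\label{plane}
Let $\wt F\subset\pa A$ be a plane covering a component $F$ of $\pa N_1$, and let $g\in G$. Then all points of $g\tilde f(A)$ sufficiently far from $\tilde f(\wt F)$ are on the same side of it.
\end{lem}

\begin{proof}
Write $g=kh$, so that $g\tilde f(A)=k\tilde f(hA)$. Suppose first that $hA\neq A$. Then a lift of a cutting sphere or disk separates $hA$ from $A$. By (\ref{close}), $k\tilde f(hA)$ meets $\tilde f(\wt F)$ in a bounded set, and ($*$) gives the conclusion.

Suppose now that $hA=A$. The plane $\wt F$ consists of lifts $D$ of cutting disks, together with a connected subsurface of one component $S$ of $\pa\wt N$. Each $D$ separates $\wt N$. Let $z_D$ be the union of $D$ with the part of $S$ on the side of $D$ away from $A$. As locally finite mod 2 cycles,
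\[
\wt F=S+\sum_D z_D .
\]
If $x\in A$, $y\in z_D$, and $k\tilde f(x)$ is within a given distance of $\tilde f(y)$, then $d(x,y)$ is bounded. Since $D$ lies between $x$ and $y$, the point $k\tilde f(x)$ is then within a bounded distance of $\tilde f(D)\subset\tilde f(\wt F)$. These bounds do not depend on $D$.

Take two points of $k\tilde f(A)$ that are far enough from $\tilde f(\wt F)$. By the previous paragraph and ($*$), they are on the same side of every $\tilde f(z_D)$. By the previous paragraph they are also more than $R_0$ from $\tilde f(S)$, so by Lemma \ref{side} they are on the same side of $\tilde f(S)$. Adding, we get the lemma.
\end{proof}

\medskip
\textit{Least area surfaces, and part (c).} We need the following results of Freedman, Hass and Scott \cite[\S\S4--7]{FHS}; see \cite{Sc} for their formulation in terms of crossing. Let $W_1$ be a compact orientable irreducible 3-manifold, with a metric that is a product near the boundary. A $\pi_1$-injective map to $W_1$ of a closed orientable surface of positive genus is homotopic to an immersion of least area. The lifts of such immersions to the universal cover are properly embedded planes. If two distinct such planes meet, then they \emph{cross}: each contains points arbitrarily far from the other, on both sides of it.

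Since $H_1$ is one-ended, the Kurosh subgroup theorem places it in the group $G_1<G$ of an irreducible connected summand $W_1$ of $W$, for a suitable choice of base point. The group $G_1$ is torsion free, and it retracts onto $H_1$ by way of $G\to H\to H_1$. A retraction onto a subgroup of finite index has finite kernel. Hence:

\begin{itemize}
\item[($**$)] $H_1$ has infinite index in every subgroup of $G_1$ that properly contains it.
\end{itemize}

The inclusion $H_1<G_1$ is induced by a map $N_1\to W_1$. Replace its restriction to each component of $\pa N_1$ by a least area immersion. Choose the balls along which $W_1$ is summed to miss these surfaces. Their lifts to $\wt W_1$ can then also be regarded as planes in $\wt W$.

Let $P$ be the plane corresponding to $\wt F$. The maps of $\wt F$ to $P$ and to $\tilde f(\wt F)$ are both $\pi_1F$-equivariant, and they are equivariantly homotopic on the 1-skeleton. So the two cycles differ by the boundary of a chain in a bounded neighborhood of $P$, together with a locally finite sum of uniformly bounded singular spheres in that neighborhood. By ($*$), none of these spheres separates points of $g\tilde f(A)$ that are far from $P$. Thus Lemma \ref{plane} holds with $P$ in place of $\tilde f(\wt F)$. By translation it holds for every one of our planes.

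Each of the planes lies in a bounded neighborhood of some $g\tilde f(A)$. So no two of them cross, and any two are disjoint or equal. Their union is therefore the preimage of a closed embedded $\pi_1$-injective surface $\Sigma\subset W_1$. After adding a collar to $W_1$, we may assume that $\Sigma$ lies in the interior.

Consider the action of $H_1$ on the tree dual to the planes. If some $h\in H_1$ had an axis, the $h$-orbit of a point of $\tilde f(A)$ would go arbitrarily far from a plane on both sides, contrary to Lemma \ref{plane}. Since $H_1$ is finitely generated, it fixes a point of the tree. There are two cases.

Suppose that $H_1$ preserves a plane, covering a component $\Sigma_0$ of $\Sigma$. Being one-ended, $H_1$ has finite index in $\pi_1\Sigma_0$, and by ($**$) the two groups are equal. Then $N_1$ is the orientable $I$-bundle over $\Sigma_0$ \cite[Theorem 10.6]{He}. It is homeomorphic to a regular neighborhood of $\Sigma_0$, by a map inducing the given isomorphism of groups.

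Otherwise $H_1$ preserves a complementary region of the planes, covering a component $X$ of $W_1$ cut along $\Sigma$. This gives a $\pi_1$-injective map $N_1\to X$. The group of each component of $\pa N_1$ preserves both this region and one of the planes. So it preserves a plane on the boundary of the region, and we can homotope the map to send $\pa N_1$ into the copies of $\Sigma$ in $\pa X$. Now $N_1$ and $X$ are compact, orientable and irreducible, and $\pa N_1$ is nonempty and incompressible. By Waldhausen's theorem \cite[Theorem 6.1]{Wa}, a $\pi_1$-injective map of such pairs is homotopic to a covering, unless $N_1$ is an $I$-bundle over a closed surface and the map can be homotoped, as a map of pairs, into $\pa X$. The exception does not occur, since $H_1$ preserves no plane. The covering is finite, and by ($**$) it is a homeomorphism.

In both cases $N_1$ embeds in the interior of $W_1$, inducing the inclusion $H_1<G_1$. Since $N_1$ has boundary, we can isotope its image off the summing balls. It then lies in $W\subset M$, which proves (c).
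\end{proof}

\underln{Note}: Part (c) needs a hypothesis on the links. Take a figure eight in a pair of pants $F$, with its lobes around two of the boundary circles, and parametrize it so that one lobe is traced by a very short arc. Its product with a circle is an $\ep$-map of the torus to $F\times S^1$, with $\ep$ as small as we like, that is not homotopic to an embedding.

The construction of $N$ and parts (a) and (b) need less. When an edge has at most three sheets, the moves make its crossings even without the help of (\ref{four}), and (a) uses only that the links are connected. If $\pi_1K$ is free, every piece with boundary is a ball, so (c) is not needed. Hence Theorem 1 also holds for simplicial 2-complexes with connected links, at most three triangles on each edge, and free fundamental group. Whether every polyhedron that quasi-embeds in $\R^3$ embeds there remains open.

\end{document}
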